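\documentclass{article}
\usepackage{enumerate}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{mathrsfs}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dd}{\textnormal{d}}
\newcommand{\Lip}{\textnormal{Lip}}
\newcommand{\HH}{\mathcal{H}}
\newtheorem{Theorem}{Theorem}
\newtheorem{Definition}{Definition}
\newtheorem{Lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}

\begin{document}

\title{A short proof of the massless limit for a 2d spray model with gyroscopic effects}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Moussa and Sueur proved that their Vlasov-Euler model for sprays with gyroscopic
effects converges to a dissipative solution of the incompressible Euler equations
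when the mass of the particles goes to zero. We give a short proof of this theorem.

First we obtain the evolution of the modulated energy from the orthogonality between
the lift force and the relative velocity. Then we observe that the same estimate
provides the compactness in time, by polarization. No estimate on the vorticity is
needed, so that one of the original assumptions can be dropped. Finally, in an
independent section, we shorten the proof of the stability theorem behind the
mean-field derivation of the model.
\end{abstract}

\section{Introduction}

\subsection{The limit at stake}

We consider, for $\eps>0$ and $(t,x,\xi)\in[0,T]\times\R^2\times\R^2$, the system
\begin{align}
\label{S1} \partial_t\omega^\eps+\div_x(\omega^\eps u^\eps)&=0,\\
\label{S2} \partial_t f^\eps+\div_x(f^\eps\xi)
 +\frac1\eps\div_\xi\big(f^\eps(\xi-u^\eps)^\perp\big)&=0,
\end{align}
where $x^\perp:=(-x_2,x_1)$ and
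\begin{equation}
\label{S3}
u^\eps:=K[\omega^\eps+\rho^\eps],\qquad \rho^\eps:=\int f^\eps\,d\xi,\qquad
K[g]:=\frac{x^\perp}{2\pi|x|^2}\star g .
\end{equation}
It was introduced by Moussa and Sueur in \cite{MS}. A perfect fluid, with vorticity
$\omega^\eps$ and velocity $u^\eps$, exerts a lift force on a cloud of particles
whose density in phase space is $f^\eps\geq0$. Each particle carries some
circulation, and $\eps$ is the ratio of its mass to this circulation.

The paper \cite{MS} contains a mean-field derivation of the model and its Cauchy
theory, and it culminates in the massless limit \cite[Theorem 6]{MS}: when
$\eps\to0^+$, a subsequence of $(u^\eps)_\eps$ converges to a dissipative solution of
\begin{equation}
\label{Euler}
\partial_t u+u\cdot\nabla u+\nabla p=0,\qquad \div u=0 .
\end{equation}
Our main purpose is to give a simpler proof of this result, see Theorem \ref{main}.

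\subsection{A comparison with some earlier proofs}

The proof of \cite{MS}, which is the only one we know of, adapts Brenier's analysis
\cite{Brenier} of the gyrokinetic limit of the Vlasov-Poisson system. It has two main
parts. The first is the computation of the derivative of a modulated energy. This
energy is written with the logarithmic potential and compared with the conserved
Hamiltonian, and fourteen integrals are then recombined. The second is the compactness
in time. The product $\rho^\eps u^\eps$ is bounded in a negative Sobolev space, by
means of a quadratic estimate on $gK[g]$ and of an $L^2$ bound on $\omega^\eps$; then
$\rho^\eps$ and $\omega^\eps$ are shown to converge separately.

We keep the modulated energy of \cite{Brenier,MS}, but we differentiate it in the
velocity formulation, which appears in \cite{MS} only in formal discussions. The
first part then reduces to the identity $(\xi-u^\eps)\cdot(\xi-u^\eps)^\perp=0$.
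The second part is no longer needed: the modulated energies relative to stationary
fields are equi-Lipschitz in time, and the difference of two of them is, up to a
small error, the velocity tested against a given field. Thus we use neither the
Hamiltonian, nor any estimate on $\omega^\eps$ or $\rho^\eps u^\eps$ uniform in
$\eps$, nor the convergence of $\omega^\eps$ and $\rho^\eps$.

Relative energy computations in velocity form are of course classical. Let us refer to
Lions \cite[Section 4.4]{Lions} for the Euler equations, and to Goudon, Jabin and
Vasseur \cite{GJV} for sprays with a drag force, where the coupling gives a
dissipation instead of a cancellation. The skew-symmetry of a Lorentz force is used
in a similar way in \cite{BCY}. The link between relative energies and weak
formulations is also central in the theory of energy-variational solutions, see
\cite{Lasarzik}. Let us finally mention that modulated energies are used in
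\cite{HKI,Menard} to compare related particle systems with a given regular solution,
a setting which requires no compactness, and that Miot \cite{Miot} treats the
gyrokinetic limit in another scaling by means of guiding centers.

\subsection{Plan of the paper}

Section \ref{Tools} recalls the notion of dissipative solution and shows how to
regularize the test fields. The massless limit is stated and proved in Section
\ref{Massless}. Section \ref{MF} is a complement, not used elsewhere, about the other
limit studied in \cite{MS}: we give a brief proof of the Dobrushin type result
\cite[Theorem 1]{MS}, and we show that its last item needs an assumption which is not
stated there.

\subsection{A few notations}

We write $L^p_t(L^q_x)$ for $L^p(0,T;L^q(\R^2))$, $\|\cdot\|_q$ for the norm of
$L^q(\R^2)$ and $\langle\cdot,\cdot\rangle$ for the scalar product of $L^2(\R^2)$.
Matrices are measured in operator norm. The space $L^2_\sigma$ of divergence free
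fields in $L^2$ is the closure of the space $\mathscr{D}_\sigma$ of those which are
smooth and compactly supported. The orthogonal projector $\PP$ onto $L^2_\sigma$
vanishes on the gradients which lie in $L^2$, and $\PP a=K[\curl a]$ for any smooth
compactly supported field $a$. If $g$ is smooth and compactly supported, then $K[g]$
is smooth, with $K[g]=O(|x|^{-1})$ and $\nabla K[g]=O(|x|^{-2})$ at infinity.

\section{A few facts about dissipative solutions}
\label{Tools}

\subsection{Definition}

Given $\alpha\in\R$, fix a smooth, radial, compactly supported function $g_\alpha$
with integral $\alpha$, and set
\[
H_\alpha:=K[g_\alpha],\qquad E_\alpha:=H_\alpha+L^2_\sigma .
\]
This affine space inherits the strong and weak topologies of $L^2_\sigma$. Its
elements have infinite energy when $\alpha\neq0$. For a vector field $v$ we put
\[
A(v):=\partial_t v+v\cdot\nabla v,\qquad
\dd(v):=\tfrac12\big(\nabla v+(\nabla v)^T\big).
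\]
We call \emph{test field} a smooth $v\in\mathscr{C}^0([0,T];E_\alpha)$ such that
$A(v)\in L^1_t(L^2_x)$ and $\dd(v)\in L^1_t(L^\infty_x)$.

\begin{Definition}[\cite{Lions,Brenier,MS}]
\label{dissip}
A field $u\in L^\infty(0,T;E_\alpha)$ is a dissipative solution of \eqref{Euler} with
initial data $u_0\in E_\alpha$ if, for every test field $v$ and almost every $t$,
\begin{equation}
\label{WS}
\|u(t)-v(t)\|_2^2\leq e^{\Lambda(t)}\|u_0-v(0)\|_2^2
+2\int_0^t e^{\Lambda(t)-\Lambda(s)}\langle A(v),v-u\rangle(s)\,ds,
\end{equation}
where $\Lambda(t):=2\int_0^t\|\dd(v)(s)\|_\infty\,ds$.
\end{Definition}

The definition printed in \cite{MS} asks for $\dd(v)\in L^1_t(L^2_x)$, the finiteness
of $\Lambda$ being implicit. We only require the latter, which can only enlarge the
class of test fields.

\subsection{Regularization of the test fields}

We say that a test field is \emph{regular} if moreover
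\[
v\in L^\infty_t(L^\infty_x),\qquad \nabla v\in L^\infty_t(L^2_x),\qquad
A(v)\in L^1_t(L^\infty_x).
\]
In this case $\partial_tv=A(v)-v\cdot\nabla v$ is in $L^1_t(L^2_x)$. The reduction to
such fields goes back to \cite{Lions}, and a version of it is used without proof in
\cite{MS}. Here is a proof which is valid for any $\alpha$.

\begin{Lemma}
\label{approx}
For any test field $v$ there are regular test fields $v_n$ such that
$\|\dd(v_n)(t)\|_\infty\leq\|\dd(v)(t)\|_\infty$ for all $t$,
\[
\sup_{t\in[0,T]}\|v_n(t)-v(t)\|_2\to0
\quad\text{and}\quad \PP A(v_n)\to\PP A(v)\ \text{ in }L^1_t(L^2_x).
\]
\end{Lemma}

\begin{proof}
Let $v_n:=\theta_n\star v$, where $\theta_n\geq0$ is a mollifier in $x$ supported in
$\{|x|\leq1/n\}$. The bound on $\dd(v_n)=\theta_n\star\dd(v)$ is clear. Since
$\nabla H_\alpha\in L^2$ and $v-H_\alpha$ ranges in a compact subset of $L^2$,
\[
\delta_n:=\sup_{t\in[0,T]}\ \sup_{|y|\leq1/n}\|v(t,\cdot-y)-v(t)\|_2\to0,
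\]
and $\|v_n(t)-v(t)\|_2\leq\delta_n$. By Young's inequality $v_n$ is bounded and
$\nabla v_n\in L^\infty_t(L^2_x\cap L^\infty_x)$. As $v\otimes v$ is in
$L^\infty_t(L^1_x+L^2_x)$, it also shows that
\[
A(v_n)=\theta_n\star A(v)+v_n\cdot\nabla v_n-\div\big(\theta_n\star(v\otimes v)\big)
\]
is in $L^1_t(L^2_x\cap L^\infty_x)$. Hence $v_n$ is a regular test field.

The identity $v\cdot\nabla v=2\,\dd(v)v-\frac12\nabla|v|^2$, applied to $v$ and to
$v_n$, shows that $A(v_n)-\theta_n\star A(v)$ differs by a gradient from
\[
r_n(x):=2\int\theta_n(y)\,\dd(v)(x-y)\,\big(v_n(x)-v(x-y)\big)\,dy .
\]
We conclude by observing that $\|r_n\|_2\leq4\delta_n\|\dd(v)\|_\infty$ and that
$\theta_n\star A(v)\to A(v)$ in $L^1_t(L^2_x)$.
\end{proof}

\section{Massless limit}
\label{Massless}

\subsection{Statement of the result}

As in \cite{MS} we deal with smooth solutions issued from smooth compactly supported
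data $(\omega^\eps_0,f^\eps_0)$. All we keep of the decay assumed there is that
$\omega^\eps,\rho^\eps\in L^\infty_t(L^1_x\cap L^\infty_x)$ for each fixed $\eps$,
and we include this in the word \emph{smooth}. Then $u^\eps$ is bounded, so that, by
the method of characteristics, $\omega^\eps$ and $f^\eps$ are supported on $[0,T]$ in
compact sets, which depend on $\eps$. The total mass of the particles
\[
m_\eps:=\eps\iint f^\eps(t,x,\xi)\,dx\,d\xi=\eps\|\rho^\eps_0\|_1
\]
does not depend on time.

\begin{Theorem}
\label{main}
Let $\alpha\in\R$ and $u_0\in E_\alpha$. Let $(\omega^\eps,f^\eps)_\eps$ be smooth
solutions of \eqref{S1}--\eqref{S3} on $[0,T]$, with compactly supported initial data
such that, when $\eps\to0^+$,
\begin{equation}
\label{hyp}
m_\eps\to0,\qquad \eps\iint|\xi|^2f^\eps_0\,dx\,d\xi\to0,\qquad
\|u^\eps(0)-u_0\|_2\to0 .
\end{equation}
Then a subsequence of $(u^\eps)_\eps$ converges weakly in $E_\alpha$, uniformly on
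$[0,T]$, to a dissipative solution $u$ of \eqref{Euler} with initial data $u_0$.
Moreover \eqref{WS} holds for every $t\in[0,T]$.
\end{Theorem}

This contains \cite[Theorem 6]{MS}, where, instead of $m_\eps\to0$, it is assumed
that $(\rho_0^\eps)_\eps$ is bounded in $L^1$ and that $(\omega_0^\eps)_\eps$ is
bounded in $L^2$. From now on $\eps$ is so small that the three quantities in
\eqref{hyp} are at most $1$.

\subsection{The modulated energy}

Let $j^\eps:=\int\xi f^\eps d\xi$. Integrating \eqref{S2} in $\xi$ and adding
\eqref{S1} we get
\[
\partial_t(\omega^\eps+\rho^\eps)=-\div(\omega^\eps u^\eps+j^\eps)
=-\curl(\omega^\eps u^\eps+j^\eps)^\perp .
\]
Applying $K$ gives $\partial_tu^\eps=-\PP(\omega^\eps u^\eps+j^\eps)^\perp$, and in
particular $u^\eps\in\mathscr{C}^1([0,T];E_\alpha)$. Since
$u^\eps\cdot\nabla u^\eps=(\omega^\eps+\rho^\eps)(u^\eps)^\perp
+\frac12\nabla|u^\eps|^2$, this is the velocity formulation
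\begin{equation}
\label{vel}
\partial_tu^\eps=-\PP\Big(u^\eps\cdot\nabla u^\eps
+\int(\xi-u^\eps)^\perp f^\eps\,d\xi\Big).
\end{equation}
For a regular test field $v$ we consider, following \cite{Brenier,MS},
\[
\HH^\eps_v(t):=\|u^\eps(t)-v(t)\|_2^2
+\eps\iint|\xi-v(t,x)|^2f^\eps(t,x,\xi)\,dx\,d\xi .
\]
The whole proof rests on the following two-sided estimate.

\begin{Lemma}
\label{key}
The function $\HH^\eps_v$ is absolutely continuous and, almost everywhere,
\begin{equation}
\label{est}
\Big|\frac12\frac{d}{dt}\HH^\eps_v-\langle A(v),v-u^\eps\rangle\Big|
\leq\|\dd(v)\|_\infty\,\HH^\eps_v+\|A(v)\|_\infty\sqrt{m_\eps\HH^\eps_v}.
\end{equation}
\end{Lemma}

\begin{proof}
We drop the superscript $\eps$ and set $w:=u-v$ and $\eta:=\xi-v$. We have
$w\in W^{1,1}(0,T;L^2_\sigma)$, $\nabla w\in L^\infty_t(L^2_x)$, and
\[
\partial_tv+u\cdot\nabla u=A(v)+w\cdot\nabla v+u\cdot\nabla w,\qquad
\partial_tv+\xi\cdot\nabla v=A(v)+\eta\cdot\nabla v .
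\]
Moreover $\langle u\cdot\nabla w,w\rangle=0$, because $u$ is bounded and divergence
free and $w(t)\in H^1$. Testing \eqref{vel} against $w$, and \eqref{S2} against
$\frac\eps2|\eta|^2$, we therefore obtain
\begin{align*}
\frac12\frac{d}{dt}\int|w|^2
&=-\int w\cdot\big(A(v)+\dd(v)w\big)-\iint w\cdot(\xi-u)^\perp f,\\
\frac\eps2\frac{d}{dt}\iint|\eta|^2f
&=-\eps\iint\eta\cdot\big(A(v)+\dd(v)\eta\big)f+\iint\eta\cdot(\xi-u)^\perp f .
\end{align*}
When we add these two lines the last terms cancel, since $\eta-w=\xi-u$. The terms
containing $\dd(v)$ are together at most $\|\dd(v)\|_\infty\HH_v$ in absolute value.
It remains to use the Cauchy-Schwarz inequality in the form
\begin{equation}
\label{CS}
\eps\iint|\xi-v|\,f^\eps\,dx\,d\xi\leq\sqrt{m_\eps\HH^\eps_v}
\end{equation}
to get \eqref{est}.
\end{proof}

\subsection{Passage to the limit}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Bounds.} Let $v$ be a regular test field. As $v$ is bounded, \eqref{hyp}
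implies that $\HH^\eps_v(0)$ is bounded and that
\begin{equation}
\label{ini}
\HH^\eps_v(0)\to\|u_0-v(0)\|_2^2 .
\end{equation}
On the other hand \eqref{est} gives
\[
\Big|\frac{d}{dt}\HH^\eps_v\Big|
\leq2\big(\|\dd(v)\|_\infty+\|A(v)\|_2+\|A(v)\|_\infty\big)\,(1+\HH^\eps_v).
\]
By Gronwall's lemma $(\HH^\eps_v)_\eps$ is uniformly bounded on $[0,T]$. If $v$ does
not depend on time, the same inequality then shows that $(\HH^\eps_v)_\eps$ is
equi-Lipschitz.

\smallskip
\emph{Compactness.} For $\varphi\in\mathscr{D}_\sigma$, the stationary fields
$H_\alpha$ and $H_\alpha\pm\varphi$ are regular test fields, and
\begin{equation}
\label{polar}
\langle u^\eps-H_\alpha,\varphi\rangle
=\frac14\big(\HH^\eps_{H_\alpha-\varphi}-\HH^\eps_{H_\alpha+\varphi}\big)
-\eps\iint(\xi-H_\alpha)\cdot\varphi\,f^\eps\,dx\,d\xi .
\end{equation}
The first term on the right is bounded and equi-Lipschitz, and the second one goes to
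$0$ uniformly by \eqref{CS}. By Ascoli's theorem and a diagonal extraction, the left
hand side converges uniformly on $[0,T]$, along one subsequence, for all $\varphi$ in
a countable subset of $\mathscr{D}_\sigma$ which is dense in $L^2_\sigma$. This
extends to every $\varphi\in L^2_\sigma$, because
$\|u^\eps-H_\alpha\|_2^2\leq\HH^\eps_{H_\alpha}$ is uniformly bounded. Thus this
subsequence converges weakly, uniformly in time, to a bounded and weakly continuous
$u:[0,T]\to E_\alpha$.

\smallskip
\emph{Identification of the limit.} Let $v$ be any test field, let $\Lambda$ be
associated with $v$ as in Definition \ref{dissip}, and let $v_n$ be given by Lemma
\ref{approx}. We apply \eqref{est} to $v_n$. As
$2\|\dd(v_n)\|_\infty\leq\Lambda'$, Gronwall's lemma yields, for every $t$,
\begin{multline*}
\|u^\eps(t)-v_n(t)\|_2^2\leq\HH^\eps_{v_n}(t)\leq e^{\Lambda(t)}\HH^\eps_{v_n}(0)\\
+2\int_0^te^{\Lambda(t)-\Lambda(s)}\langle\PP A(v_n),v_n-u^\eps\rangle(s)\,ds
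+C_n\sqrt{m_\eps},
\end{multline*}
where $C_n$ does not depend on $\eps$. We first let $\eps\to0$ along the subsequence,
using the weak lower semicontinuity of the norm on the left, and \eqref{ini} and
dominated convergence on the right. We then let $n\to\infty$, using Lemma
\ref{approx}. This gives \eqref{WS}.
\end{proof}

\begin{Remark}
If a regular test field $v$ solves \eqref{Euler} with pressure $p$, then
$A(v)=-\nabla p$ is orthogonal to $v-u^\eps$, and \eqref{est} gives the rate
\[
\sqrt{\HH^\eps_v(t)}\leq e^{\Lambda(t)/2}
\Big(\sqrt{\HH^\eps_v(0)}+\sqrt{m_\eps}\int_0^t\|\nabla p(s)\|_\infty\,ds\Big).
\]
\end{Remark}

\section{A complement on the mean-field model}
\label{MF}

In this section $\eps=1$ and the Biot-Savart kernel is replaced by a field
$\widetilde H\in W^{1,\infty}(\R^2)$, with Lipschitz constant $L$. Let $\mathcal{X}$
be the set of the pairs $\mu=(\omega,f)$, where $\omega$ is a finite signed measure
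on $\R^2$ and $f$ is a probability measure on $\R^2\times\R^2$, both with a finite
first moment. A \emph{solution} is a narrowly continuous curve
$\mu:[0,\infty)\to\mathcal{X}$ which satisfies \eqref{S1}--\eqref{S2} in the sense of
distributions, with the velocity $V[\mu]:=\widetilde H\star(\omega+\rho)$. We set
\[
W_1(\mu_1,\mu_2):=\sup_{\varphi,\psi}
\Big(\int\varphi\,d(\omega_1-\omega_2)+\int\psi\,d(f_1-f_2)\Big)\in[0,\infty],
\]
where $\varphi$ and $\psi$ are $1$-Lipschitz. By the Kantorovich-Rubinstein duality
\cite{Villani} this is the distance used in \cite{MS}, whenever the latter is defined.

\begin{Theorem}
\label{dob}
Let $M\geq1$ and $C:=2+LM$. For initial data in $\mathcal{X}$ such that
$|\omega_0|(\R^2)+1\leq M$, the following holds.
\begin{enumerate}[(a)]
\item There is exactly one solution with given initial data.
\item Any two solutions satisfy
$W_1(\mu_1(t),\mu_2(t))\leq e^{2Ct}\,W_1(\mu_1(0),\mu_2(0))$.
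\item If $f_0$ is Lipschitz then $\|f(t)\|_\Lip\leq e^{Ct}\|f_0\|_\Lip$. The same is
true of $\omega$ if $\div\widetilde H=0$.
\end{enumerate}
\end{Theorem}

The method is Dobrushin's \cite{Dobrushin}, as in \cite{MS}. We only place the fixed
point on the velocity, so that no completeness of a set of signed measures and no
iteration in time are needed. We use the classical linear theory: if $b(t,z)$ is
continuous, and Lipschitz in $z$ locally uniformly in $t$, the only narrowly
continuous solution of $\partial_t\nu+\div(b\nu)=0$ is the pushforward of $\nu(0)$ by
the flow of $b$. We need this for signed measures with $b$ bounded
\cite[Proposition 8.1.7]{AGS} and for probability measures
\cite[Theorem 5.34]{Villani}.

\begin{proof}
Let $\mathcal{U}$ be the set of the continuous fields $u$ on $[0,\infty)\times\R^2$
which are bounded by $M\|\widetilde H\|_\infty$ and $LM$-Lipschitz in $x$. It is
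complete for the distance $\sup_te^{-2Ct}\|u_1(t)-u_2(t)\|_\infty$. For
$u\in\mathcal{U}$ the fields $u$ and $(\xi,(\xi-u)^\perp)$ are $C$-Lipschitz. Their
flows $\phi^u_t$ and $\Sigma^u_t$, as well as their inverses, are therefore
$e^{Ct}$-Lipschitz, and
$S^u_t\mu:=((\phi^u_t)_\#\omega,(\Sigma^u_t)_\#f)$ is a curve in $\mathcal{X}$,
continuous both narrowly and for $W_1$. By Gronwall's lemma the flows associated with
$u_1$ and $u_2$ differ at each point by at most
\[
R(t):=\int_0^te^{C(t-s)}\|u_1(s)-u_2(s)\|_\infty\,ds .
\]
Changing first the measure and then the flow in the definition of $W_1$, we get
\begin{equation}
\label{D1}
W_1(S^{u_1}_t\mu_1,S^{u_2}_t\mu_2)\leq e^{Ct}W_1(\mu_1,\mu_2)+MR(t).
\end{equation}
Testing against $e\cdot\widetilde H(x-\cdot)$, with $|e|=1$, we also get
\begin{equation}
\label{D2}
\|V[\mu_1]-V[\mu_2]\|_\infty\leq L\,W_1(\mu_1,\mu_2).
\end{equation}
Given $\mu_0$, the map $u\mapsto(V[S^u_t\mu_0])_{t\geq0}$ sends $\mathcal{U}$ into
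itself, and by \eqref{D1}--\eqref{D2} it is a contraction, of ratio $LM/C<1$. Its
fixed point provides a solution. Conversely, the total variation of any solution is
locally bounded in time by the Banach-Steinhaus theorem, so the linear theory applies
to its velocity $u$. The solution is then $S^u_t\mu_0$, whence $u$ belongs to
$\mathcal{U}$ and is the fixed point. This proves (a).

For (b), we insert \eqref{D2} in \eqref{D1}; Gronwall's lemma gives the factor
$e^{(C+LM)t}\leq e^{2Ct}$. For (c), the field $(\xi,(\xi-u)^\perp)$ is divergence
free, so that $f(t)=f_0\circ(\Sigma^u_t)^{-1}$. In the same way
$\omega(t)=\omega_0\circ(\phi^u_t)^{-1}$ when $\div\widetilde H=0$.
\end{proof}

\begin{Remark}
The condition $\div\widetilde H=0$ holds for every mollification of the Biot-Savart
kernel. It is not written in \cite[Theorem 1(c)]{MS}, but it cannot simply be
omitted. Indeed let $h(s):=(2+\cos s^4)(1+s^2)^{-3/2}$. This function is even and
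Lipschitz, it has a finite first moment, and $h'\notin L^2(\R)$. With
$c:=\int h^2/\int h$, the function
\[
g(s):=\big((h-c)\star h\big)(s)=-\tfrac12\|h(\cdot-s)-h\|^2_{L^2(\R)}
\]
is $\mathscr{C}^1$ and Lipschitz, $g(0)=g'(0)=0$, and $g(s)/s^2\to-\infty$ as
$s\to0$. Take $\chi\in\mathscr{C}^\infty_c(-1,1)$ with integral $1$ and equal to $1$
near $0$, and $\zeta\in\mathscr{C}^\infty_c(7,13)$ equal to $1$ on $[8,12]$. Set
\[
\widetilde H(x):=\big((h(x_1)-c)\zeta(x_2),0\big),\qquad
\omega_0(x):=h(x_1)\chi(x_2)+\chi(x_1)\chi(x_2-10),
\]
and let $f_0$ be smooth and compactly supported in $\{|x_2-100|<1,\ |\xi|<1\}$. The
solution is explicit. The particles see no fluid velocity and move on circles within
$\{|x_2-100|<3\}$, the first part of $\omega_0$ is at rest, and the second part moves
with velocity $(g(x_1),0)$. Hence $\omega(t,s,10)=Y_t'(s)$ for $s$ near $0$, where
$Y_t$ is the flow of $-g$. As $Y_t(0)=0$ and $Y_t'(0)=1$, a Lipschitz $\omega(t)$
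would give $Y_t(s)-s=O(s^2)$. But $s\leq Y_\tau(s)\leq e^{t\|g\|_\Lip}s$ for $s>0$
and $0\leq\tau\leq t$, so that, for any $t>0$,
\[
\frac{Y_t(s)-s}{s^2}=-\int_0^t\frac{g(Y_\tau(s))}{s^2}\,d\tau\to+\infty
\quad\text{as }s\to0^+ .
\]
\end{Remark}

\begin{thebibliography}{99}

\bibitem{AGS}
L.~Ambrosio, N.~Gigli, G.~Savar\'e.
Gradient flows in metric spaces and in the space of probability measures.
Birkh\"auser, 2005.

\bibitem{BCY}
I.~Ben-Porat, G.-Q.~G.~Chen, D.~Yuan.
Supercritical mean-field limit for magnetized Hamiltonian dynamics.
arXiv:2609.00598, 2026.

\bibitem{Brenier}
Y.~Brenier.
Convergence of the Vlasov-Poisson system to the incompressible Euler equations.
Comm. Partial Differential Equations 25, 737--754, 2000.

\bibitem{Dobrushin}
R.~L.~Dobrushin.
Vlasov equations.
Funct. Anal. Appl. 13, 115--123, 1979.

\bibitem{GJV}
T.~Goudon, P.-E.~Jabin, A.~Vasseur.
Hydrodynamic limit for the Vlasov-Navier-Stokes equations. Part II: Fine particles
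regime.
Indiana Univ. Math. J. 53(6), 1517--1536, 2004.

\bibitem{HKI}
D.~Han-Kwan, M.~Iacobelli.
From Newton's second law to Euler's equations of perfect fluids.
Proc. Amer. Math. Soc. 149, 3045--3061, 2021.

\bibitem{Lasarzik}
R.~Lasarzik.
On the existence of weak solutions in the context of multidimensional incompressible
fluid dynamics.
arXiv:2104.09901, 2021.

\bibitem{Lions}
P.-L.~Lions.
Mathematical topics in fluid mechanics. Vol.~1: Incompressible models.
Oxford University Press, 1996.

\bibitem{Menard}
M.~M\'enard.
Mean-field limit derivation of a monokinetic spray model with gyroscopic effects.
arXiv:2204.02145, 2022.

\bibitem{Miot}
E.~Miot.
On the gyrokinetic limit for the two-dimensional Vlasov-Poisson system.
arXiv:1603.04502, 2016.

\bibitem{MS}
A.~Moussa, F.~Sueur.
A 2d spray model with gyroscopic effects.
arXiv:1112.3514, 2011 (we follow the numbering of this version).
Published as: On a Vlasov-Euler system for 2D sprays with gyroscopic effects.
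Asymptot. Anal. 81, 53--91, 2013.

\bibitem{Villani}
C.~Villani.
Topics in optimal transportation.
Graduate Studies in Mathematics 58, American Mathematical Society, 2003.

\end{thebibliography}
\end{document}
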